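\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Product-quotient surfaces up to birational equivalence]{On the classification of product-quotient surfaces up to birational equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surfaces of general type, product-quotient, moduli spaces}

\begin{abstract}
Fallucca described by double cosets the families of product-quotient surfaces given by two $G$-coverings of $\mathbb P^1$. We study when these double cosets classify the surfaces themselves.

Our main result is that every birational map between two product-quotient surfaces lifts to the products of curves, provided that each surface has infinite fundamental group, or satisfies $7K^2\geq 48\chi$, or satisfies $K^2\geq 6\chi+5(g-1)$, where $g$ is the smaller of the two genera. Distinct double cosets then give disjoint subsets of the Gieseker moduli space.

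The coefficient $6$ is optimal: we construct minimal surfaces with $K^2/\chi\to 6$ and $g/\chi\to 0$, each arising from three distinct double cosets. We also give an application to the classification of regular product-quotient surfaces with $\chi=4$ and $23\leq K^2\leq 32$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quotients of products of curves have been studied systematically since the work of Catanese \cite{Cat00}. Let a finite group $G$ act faithfully on two curves $C_1,C_2$ of genus at least $2$, and diagonally on their product. The minimal resolution $S$ of $X=(C_1\times C_2)/G$ is called a \emph{product-quotient surface}. When the action on the product is free, Catanese proved that $S$ determines the curves and the action. This is why a classification of the group-theoretic data is, in the free case, a classification of surfaces, see \cite[Prop.~5.2]{BCG08}.

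For arbitrary actions with $C_i/G\cong\mathbb P^1$, the data were classified by Fallucca. Let $V_1,V_2$ be spherical systems of generators of $G$. Let $\mathcal B\Aut(G,V_i)$ be the group of automorphisms of $G$ that preserve the braid orbit of $V_i$, and for $\Phi\in\Aut(G)$ let $\mathcal F_\Phi$ be the family of surfaces defined by $(V_1,\Phi\cdot V_2)$. The main theorem of \cite{Fal24} says that $\Phi\mapsto\mathcal F_\Phi$ identifies
\[
\mathcal B\Aut(G,V_1)\backslash\Aut(G)/\mathcal B\Aut(G,V_2)
\]
with the set of families having the ordered pair of topological types given by $V_1,V_2$. If $V_1=V_2$, exchanging the factors acts by $\Phi\mapsto\Phi^{-1}$. The method was carried over to rigid free quotients of higher dimension in \cite{FGR25}.

Here a family is a family of \emph{presentations} $(C_1,C_2,G)$. As observed in \cite[Subsec.~1.2]{Fal24}, if the action is not free then different families might give the same points of the Gieseker moduli space. The difficulty is to recognize on $S$ the curves that have to be contracted to obtain $X$.

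In this paper we solve this problem in a range whose slope is optimal. We say that a birational map $S\dashrightarrow S'$ of product-quotient surfaces \emph{lifts} if, up to exchanging $C_1'$ and $C_2'$, it is induced by isomorphisms $C_i\to C_i'$, $i=1,2$, that are equivariant for one isomorphism $G\to G'$. Such a map is biregular. We need the following

\begin{description}
\item[Property $(\star)$] A product-quotient surface $S$ has Property $(\star)$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $\pi_1(S)$ is infinite, for instance $q(S)>0$;
\item[(b)] $7K_S^2\geq 48\chi(\mathcal O_S)$;
\item[(c)] $K_S^2\geq 6\chi(\mathcal O_S)+5(g-1)$, where $g=\min\{g(C_1),g(C_2)\}$.
\end{itemize}
\end{description}
This property depends only on the family of $S$.

\begin{theorem}\label{thm:lift}
Let $S$ and $S'$ be product-quotient surfaces with Property $(\star)$. Then every birational map $S\dashrightarrow S'$ lifts. If $\pi_1(S)$ is infinite or $5K_S^2\geq 36\chi(\mathcal O_S)$, no assumption on $S'$ is needed.
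\end{theorem}

The groups and the singularities are arbitrary, and the surfaces need not be minimal. We obtain the following strengthening of Fallucca's theorem.

\begin{theorem}\label{thm:cosets}
Assume that $V_1$ and $V_2$ have different topological types, and that $\mathcal F_\Phi$ and $\mathcal F_\Psi$ have Property $(\star)$. Then some surface of $\mathcal F_\Phi$ is birational to some surface of $\mathcal F_\Psi$ if and only if
\[
\Psi\in\mathcal B\Aut(G,V_1)\,\Phi\,\mathcal B\Aut(G,V_2).
\]
For $V_1=V_2$ the same holds up to replacing $\Phi$ by $\Phi^{-1}$. Moreover, among surfaces with Property $(\star)$, the birational class determines $G$ and the unordered pair of topological types.
\end{theorem}

A family of regular surfaces of dimension $m>2$ satisfies (c) as soon as $K^2\geq\bigl(6+\frac{60}{m-2}\bigr)\chi$, see Remark \ref{rem:dim}. The next result shows that Theorems \ref{thm:lift} and \ref{thm:cosets} are false without a hypothesis, and that $6$ is the exact threshold for $K^2/\chi$ as the dimension of the families grows.

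\begin{theorem}\label{thm:sharp}
Let $p\geq17$ be a prime, let $d\geq1$ be odd and prime to $p$, and set $n=pd$. The group $G=\mathbb Z_2\times\mathbb Z_p^2\times\mathbb Z_d$ has a spherical system of generators $V$ and three double cosets for $(V,V)$, distinct even up to inversion, whose families contain one and the same minimal surface of general type $S$. The families have dimension $2d-2$, and
\[
K_S^2=2d(n-2)^2,\qquad 6\chi(\mathcal O_S)-K_S^2=2d(n+1),\qquad g-1=n(n-2).
\]
In particular, in {\rm(c)} the coefficient $6$ cannot be lowered, whatever constant replaces $5$, and $5$ cannot be replaced by a negative number.
\end{theorem}

The second main result of \cite{Fal24} is the list, in thirteen tables, of the regular product-quotient surfaces with $\chi=4$ and $23\leq K^2\leq32$. The surfaces in the first twelve tables are shown there to be minimal, and the minimality question for the last table was settled in \cite{Fal26}. For $K^2<32$ the question whether these families are distinct in moduli was left open. In the next statement $\gamma$ is the integer invariant of \cite{BP16}, which is read from the singularities of $X$, see \eqref{eq:gamma}.

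\begin{theorem}\label{thm:chi4}
Every birational map between regular product-quotient surfaces with $\chi=4$, $K^2\geq23$ and $\gamma\leq1$ lifts. Hence their families, taken up to exchange of the factors, have pairwise disjoint images in the Gieseker moduli space. The condition $\gamma\leq1$ holds throughout the first twelve tables of the appendix of \cite{Fal24}, and whenever $K^2\geq25$.
\end{theorem}

Two points remain open. We do not know whether $K^2\geq6\chi$ alone is enough in Theorem \ref{thm:lift}, and Theorem \ref{thm:chi4} says nothing about rows of the last table having $\gamma\geq2$.

The paper is organized as follows. Section \ref{sec:fol} collects the facts we need on the two natural fibrations, regarded as foliations. This point of view, and the use of the divisor $K_S-E$ with $E$ the exceptional divisor, are taken from Grivaux, Restrepo Velasquez and Rousseau \cite{GRR}, who applied them to Lang's conjecture. In Section \ref{sec:bir} we compare the foliations of two presentations and prove Theorems \ref{thm:lift} and \ref{thm:cosets}. Section \ref{sec:chi4} proves Theorem \ref{thm:chi4}. Section \ref{sec:ex} proves Theorem \ref{thm:sharp}, by a variant of the Shioda--Katsura description of Fermat surfaces through products of Fermat curves \cite{SK79}.

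\section*{Notation}
We work over $\mathbb C$. We write $\chi=\chi(\mathcal O_S)$, we denote by $e(S)$ the topological Euler number, and by $\equiv$ numerical equivalence. A divisor class and its pullback by a birational morphism have the same name. Objects attached to $S'$ carry a prime.

\section{The two foliations of a product-quotient surface}\label{sec:fol}

\subsection{Numerical invariants}
Let $f_i\colon S\to C_i/G$ be the natural fibrations, with general fibres $F_1\cong C_2$ and $F_2\cong C_1$. Set $g_i=g(C_i)$ and $\Theta_i=(2g_i-2)/|G|$. The pullback of $K_X$ to $S$ is the nef and big class
\[
Q\equiv\Theta_1F_1+\Theta_2F_2,\qquad \tfrac12Q^2=\Theta_1(2g_2-2)=\Theta_2(2g_1-2).
\]

Each singular point $x$ of $X$ has type $\frac1n(1,a)$. It is resolved by a string of smooth rational curves with self-intersections $-b_1,\dots,-b_{l_x}$, where $n/a=[b_1,\dots,b_{l_x}]$. Let $0<a'<n$ be the inverse of $a$ modulo $n$. By \cite[Thm.~2.1]{Ser96}, the support of a fibre of $f_i$ consists of a smooth \emph{central component} and of disjoint strings, each meeting it transversally in one point of an end curve. By \cite[Prop.~2.8]{Pol10}, if the strings are read starting from the central components of $f_1$, then the sum of the $a/n$ along a fibre of $f_1$ is an integer, and so is the sum of the $a'/n$ along a fibre of $f_2$. Moreover $q(S)=g(C_1/G)+g(C_2/G)$ by \cite[Prop.~2.2]{Ser96}.

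Let $E$ be the reduced exceptional divisor of $S\to X$. Let $l$ be the number of its irreducible components and $N\leq l$ the number of singular points of $X$. We write $Q=K_S+D$, where $D$ is supported on $E$ and has coefficients in $[0,1)$. We put
\[
k=-D^2=K_S\cdot D,\qquad \kappa=K_S\cdot E=\sum(b_j-2),\qquad \nu=\sum_x\frac{a+a'}n,
\]
and $B=\kappa+2l+\nu$. The formulas of \cite[Prop.~1.6 and Cor.~1.7]{BP12} become
\begin{equation}\label{eq:inv}
K_S^2=Q^2-k=8\chi-\frac B3,\qquad e(S)=\frac{Q^2}2+l+\sum_x\Bigl(1-\frac1n\Bigr),
\end{equation}
where
\begin{equation}\label{eq:k}
k=\kappa-2N+\nu+\sum_x\frac2n\leq B.
\end{equation}
The invariant $\gamma$ is defined by
\begin{equation}\label{eq:gamma}
6\gamma=B-3l=\sum(b_j-3)+\nu,\qquad\text{so that}\qquad K_S^2=8\chi-2\gamma-l.
\end{equation}
It is shown in \cite[Sec.~4]{BP16} that $\gamma$ is an integer, and that the contributions of $\frac1n(1,a)$ and $\frac1n(1,n-a)$ to $\gamma$ are opposite. Together with the integrality above, this gives
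\begin{equation}\label{eq:few}
N\leq2\ \Longrightarrow\ \gamma=0.
\end{equation}
Finally, $K_S\cdot Q=Q^2>0$, so $S$ is of general type whenever $K_S^2>0$.

\subsection{The conormal bundles}
The conormal bundle of the foliation defined by $f_i$ is the saturation of $f_i^*\Omega^1_{C_i/G}$ in $\Omega_S^1$. Its class is
\[
M_i=f_i^*K_{C_i/G}+R_i,\qquad R_i=\sum_{t\in C_i/G}\bigl(f_i^*t-(f_i^*t)_{\rm red}\bigr)\geq0.
\]
Outside $E$ the two foliations are smooth and transverse, so there $\Omega_S^1$ is the direct sum of the two conormal bundles. Serrano's canonical bundle formula \cite[Thm.~4.1]{Ser96} says that
\begin{equation}\label{eq:H}
H:=K_S-E=M_1+M_2.
\end{equation}
Since $E^2=-\kappa-2N$, we have
\begin{equation}\label{eq:Hnum}
H\cdot Q=Q^2,\qquad H\cdot K_S=K_S^2-\kappa,\qquad H^2=K_S^2-3\kappa-2N.
\end{equation}

\begin{lemma}\label{lem:M}
Assume that $S$ is regular. Then
\begin{enumerate}
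\item $M_1\cdot K_S\geq2(K_S^2-6\chi)+N$;
\item $M_1\cdot\Delta\geq-2F_1\cdot\Delta-N$ for every $\mathbb Q$-divisor $\Delta$ on $S$ with coefficients in $[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Z$ is a component of the fibre $f_1^*t$, then $M_1\cdot Z=-(f_1^*t)_{\rm red}\cdot Z$. Thus for a component $Z$ of a string we get $M_1\cdot Z=K_S\cdot Z$, except for the end curve farthest from the central component, where $M_1\cdot Z=K_S\cdot Z+1$. For a central component $Y$ meeting $N_Y$ strings we get $M_1\cdot Y=-Y^2-N_Y\geq-N_Y$.

(1) We have $M_1\cdot F_1=0$, and \eqref{eq:H} gives $M_1\cdot F_2=K_S\cdot F_2=2g_1-2$. Hence $M_1\cdot Q=Q^2/2$. Over a point of type $\frac1n(1,a)$ the coefficients of $D$ lie in $\frac1n\mathbb Z$, so they are at most $1-\frac1n$. Therefore $M_1\cdot D\leq k+\sum_x(1-\frac1n)$, and \eqref{eq:inv} yields
\[
M_1\cdot K_S\geq\frac{Q^2}2-k-\sum_x\Bigl(1-\frac1n\Bigr)=K_S^2-e(S)+l.
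\]
We conclude by Noether's formula and $l\geq N$.

(2) Since $S$ is regular, $M_1\equiv R_1-2F_1$. Thus $M_1\cdot Z\geq-2F_1\cdot Z$ for every irreducible curve $Z$ not contained in a fibre of $f_1$. The components of $E$ have $M_1\cdot Z\geq0$, and the central components contribute in total at least $-\sum_YN_Y=-N$.
\end{proof}

\section{Birational maps between product-quotient surfaces}\label{sec:bir}

Throughout this section $\varphi\colon S\dashrightarrow S'$ is a birational map of product-quotient surfaces. We compute intersection numbers on a smooth surface $W$ with birational morphisms to $S$ and $S'$ that resolve $\varphi$. They do not depend on the choice of $W$. When $S$ is of general type, $K_0$ denotes the canonical class of the common minimal model $S_0$.

\subsection{Comparison of the foliations}

\begin{lemma}\label{lem:common}
The map $\varphi$ lifts if and only if $f_i$ and $f'_j$ define the same foliation on $W$ for some $i,j$.
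\end{lemma}
\begin{proof}
The condition is clearly necessary. For the converse we may assume $i=j=1$. Both fibrations have connected fibres, so $\varphi$ identifies their bases. Let $\widehat C$ be the normalization of a component of the fibre product of $C_1$ and $C_1'$ over the common base, with projections $x\colon\widehat C\to C_1$ and $x'\colon\widehat C\to C_1'$.

For general $t\in\widehat C$, the maps $y\mapsto[x(t),y]$ and $y'\mapsto[x'(t),y']$ identify $C_2$ and $C_2'$ with two fibres that correspond under $\varphi$. This gives an isomorphism $\psi_2\colon C_2\to C_2'$. It is independent of $t$, because there are only finitely many such isomorphisms. Thus
\[
\varphi[x(t),y]=[x'(t),\psi_2(y)].
\]
As $G$ acts faithfully on $C_2$, a point $u\in C_1$ is determined by the map $y\mapsto[u,y]$, and the same is true for $S'$. Hence $x(t)$ and $x'(t)$ determine each other for general $t$, that is, $x'=\psi_1\circ x$ for an isomorphism $\psi_1\colon C_1\to C_1'$. The isomorphism $\psi_1\times\psi_2$ lies over $\varphi$, so it conjugates the Galois group $G$ to the Galois group $G'$.
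\end{proof}

\begin{proposition}\label{prop:key}
If $\varphi$ does not lift, then $M_i\cdot F'_j\leq0$ for all $i,j$. In particular
\[
H\cdot F_j'\leq0,\qquad M_i\cdot Q'\leq0,\qquad H\cdot Q'\leq0.
\]
\end{proposition}
\begin{proof}
Take $j=1$. Let $U\subset W$ be the open set on which $W\to X'$ is an isomorphism. It contains the general fibre $F_1'$, and $\Omega_W^1=\mathcal O(M_1')\oplus\mathcal O(M_2')$ on $U$. By Lemma \ref{lem:common} the foliations of $f_i$ and $f_2'$ are different. So the composition
\[
\mathcal O(M_i)\longrightarrow\Omega^1_W\longrightarrow\mathcal O(M_1')
\]
is nonzero on $U$, hence on a general $F_1'$. It follows that $M_i\cdot F_1'\leq M_1'\cdot F_1'=0$. The case $j=2$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:one}
If $\varphi$ does not lift, then
\begin{enumerate}
\item $E\neq0$ and $K_S^2\leq3\kappa+2N<3B$, so that $5K_S^2<36\chi$;
\item $\pi_1(S)$ is finite.
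\end{enumerate}
\end{corollary}
\begin{proof}
(1) We have $H\cdot Q>0\geq H\cdot Q'$, with $Q$ and $Q'$ nef and big. By the Hodge index theorem $H^2\leq0$. In particular $H\neq Q$, so $E\neq0$. The inequalities follow from \eqref{eq:Hnum} and \eqref{eq:inv}.

(2) Suppose first that $q(S)=q(S')>0$, say $g(C_1'/G')>0$. On $W$ the class $K_W-H=(K_W-K_S)+E$ is represented by a divisor supported on rational curves, and $f_1'$ contracts all rational curves. Hence $H\cdot F_1'=K_W\cdot F_1'>0$, which contradicts Proposition \ref{prop:key}.

In general, by the structure theorem of \cite{BCGP12}, the group $\pi_1(S)=\pi_1(X)$ has a subgroup of finite index which is a product of fundamental groups of compact Riemann surfaces. So if $\pi_1(S)$ is infinite, then $S$ has an irregular finite \'etale cover $\widetilde S$.

This cover is again a product-quotient surface. Indeed, write $X=(\mathbb H\times\mathbb H)/\Gamma$, where $\mathbb H$ is the upper half plane and $\Gamma$ is the group of lifts of elements of $G$. Then $\widetilde S$ is the minimal resolution of $(\mathbb H\times\mathbb H)/\widetilde\Gamma$ for a subgroup $\widetilde\Gamma$ of finite index. The intersection $\widetilde\Gamma_i$ of $\widetilde\Gamma$ with the $i$-th factor of $\Aut(\mathbb H)^2$ has finite index in $\pi_1(C_i)$, and the finite group $\widetilde\Gamma/(\widetilde\Gamma_1\times\widetilde\Gamma_2)$ acts faithfully on both curves $\mathbb H/\widetilde\Gamma_i$.

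The same applies to the corresponding cover $\widetilde S'$ of $S'$. The four foliations remain distinct on the covers, so $\widetilde S\dashrightarrow\widetilde S'$ does not lift. This contradicts the irregular case.
\end{proof}

\subsection{Surfaces with $7K^2\geq48\chi$}

\begin{proposition}\label{prop:hodge}
If $\varphi$ does not lift and $K_S^2>\kappa$, then
\[
(K_S^2-\kappa)^2\leq k'\,(3\kappa+2N-K_S^2).
\]
\end{proposition}
\begin{proof}
Since $K_S^2>0$, the surface is of general type. Factor $S\to S_0$ into blow-ups and write $K_S=K_0+\sum T_i$, where the $T_i$ are the total transforms of the exceptional curves. Exactly one irreducible curve meets $T_i$ negatively, and it does so with intersection number $-1$. As $E$ is reduced, $T_i\cdot E\geq-1=T_i\cdot K_S$. Hence $T_i\cdot H\leq0$ and
\[
H\cdot K_0\geq H\cdot K_S=K_S^2-\kappa>0.
\]
Since $H\cdot Q'\leq0<K_0\cdot Q'$, there is $t\geq0$ such that $w=H+tK_0$ is orthogonal to $Q'$. It satisfies
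\[
w\cdot K_0\geq K_S^2-\kappa,\qquad -w^2\leq-H^2=3\kappa+2N-K_S^2.
\]
Now write $K_0=cQ'+v$ with $v\cdot Q'=0$. We have
\begin{equation}\label{eq:K0Q}
0<K_0\cdot Q'\leq K_{S'}\cdot Q'=Q'^2,
\end{equation}
so $0<c\leq1$ and $-v^2=c^2Q'^2-K_0^2\leq Q'^2-K_{S'}^2=k'$. The intersection form is negative definite on the orthogonal complement of $Q'$. Thus
\[
(w\cdot K_0)^2=(w\cdot v)^2\leq(-v^2)(-w^2),
\]
and the claim follows.
\end{proof}

\begin{corollary}\label{cor:487}
If both $S$ and $S'$ satisfy $7K^2\geq48\chi$, then $\varphi$ lifts.
\end{corollary}
\begin{proof}
Suppose not. Exchanging $S$ and $S'$ if necessary, we have $k'\leq k\leq B$. By \eqref{eq:inv} the hypothesis on $S$ means $K_S^2\geq2B$. Corollary \ref{cor:one} then gives $K_S^2-\kappa>B>0$ and $0\leq3\kappa+2N-K_S^2<B$. This contradicts Proposition \ref{prop:hodge}.
\end{proof}

\subsection{Surfaces with $K^2\geq6\chi+5(g-1)$}
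To reach the slope $6$ we work with a single foliation, and we use the effectivity of $R_1$ through Lemma \ref{lem:M}(2). Since the surfaces need not be minimal, we first choose $W$ with some care.

\begin{lemma}\label{lem:W}
Assume that $S$ is of general type. We can choose $W$ and a $\mathbb Q$-divisor $\Delta$ on $W$, with coefficients in $[0,1)$, such that
\[
M_1\cdot Q'\geq M_1\cdot(K_S+\Delta)\qquad\text{and}\qquad F_1\cdot\Delta\leq F_1\cdot(Q'-K_0).
\]
\end{lemma}
\begin{proof}
We start from $Q'=K_{S'}+D'$. If two components of $D'$ meet and their coefficients satisfy $\delta_1+\delta_2>1$, we blow up their common point. The new curve appears with coefficient $\delta\in(0,1)$, where $1-\delta=(1-\delta_1)+(1-\delta_2)$. Hence after finitely many such steps we reach a smooth surface $S''$ with $Q'=K_{S''}+D''$, where $D''$ has coefficients in $[0,1)$ and multiplicity at most $1$ at every point. Let $W$ be a smooth surface of least Picard number with birational morphisms $\pi\colon W\to S$ and $\pi''\colon W\to S''$ resolving $\varphi$.

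We claim that the exceptional loci of $\pi$ and $\pi''$ are disjoint. Factor $W\to S_0$ into blow-ups. The total transforms of the exceptional curves form an orthogonal basis, of squares $-1$, of the group of divisors contracted to points of $S_0$. So they are the only effective divisors of square $-1$ in that group. Their supports are pairwise disjoint or nested. Every connected component of the exceptional locus of $\pi$ or of $\pi''$ is the support of an effective divisor of square $-1$, so it is one of these supports. If two such components met, one would contain the other. A $(-1)$-curve in the smaller one would then be contracted by both $\pi$ and $\pi''$, contrary to the choice of $W$. This proves the claim.

Now factor $\pi''$ into blow-ups, and let $T_i$ be the total transforms of its exceptional curves. Let $\Delta$ be the strict transform of $D''$. The pullback of $D''$ is $\Delta+\sum\mu_iT_i$, where $\mu_i\in[0,1]$ is the multiplicity of the strict transform of $D''$ at the $i$-th centre. Therefore
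\[
Q'=K_W+\Delta-\sum(1-\mu_i)T_i.
\]
By the claim, near each $T_i$ the class $M_1$ is the conormal bundle of the foliation of $f_1$ on $W$. A local $1$-form defining a foliation pulls back to a holomorphic form under a blow-up. So this conormal bundle is the pullback of the one on $S''$ plus $\sum r_iT_i$, with $r_i\geq0$. Hence $M_1\cdot T_i=-r_i\leq0$. Since $M_1\cdot K_W=M_1\cdot K_S$, the first inequality follows.

Finally $F_1$ is nef, so $F_1\cdot\Delta\leq F_1\cdot D''=F_1\cdot(Q'-K_{S''})\leq F_1\cdot(Q'-K_0)$.
\end{proof}

\begin{proposition}\label{prop:six}
Assume that $\varphi$ does not lift and that $K_{S'}^2\geq6\chi$. Then
\[
K_S^2\leq6\chi+(2+2\sqrt2)(g_i-1)\qquad\text{for } i=1,2.
\]
\end{proposition}
\begin{proof}
By symmetry we may take $i=2$. By Corollary \ref{cor:one} the surfaces are regular. Hence $\chi\geq1$ and $K_{S'}^2>0$, so they are of general type. We combine Proposition \ref{prop:key}, Lemma \ref{lem:W} and Lemma \ref{lem:M}, the last one applied to the pushforward of $\Delta$ to $S$:
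\[
0\geq M_1\cdot Q'\geq M_1\cdot K_S+M_1\cdot\Delta\geq2(K_S^2-6\chi)-2F_1\cdot\Delta.
\]
Thus
\begin{equation}\label{eq:six}
K_S^2-6\chi\leq F_1\cdot(Q'-K_0).
\end{equation}

It remains to bound the right-hand side. From $K_{S'}^2\geq6\chi$ we get
\[
k'\leq B'=3(8\chi-K_{S'}^2)\leq K_{S'}^2\leq K_0^2,
\]
so $\sigma:=Q'^2/K_0^2\leq2$. Write $Q'=\lambda K_0+v$ and $F_1=\mu K_0+w$, with $v$ and $w$ orthogonal to $K_0$. By \eqref{eq:K0Q} we have $0<\lambda\leq\sigma$, and therefore
\[
-v^2=(\lambda^2-\sigma)K_0^2\leq2K_0^2,\qquad -w^2=\mu^2K_0^2.
\]
The Hodge index theorem gives
\[
F_1\cdot Q'=\lambda\mu K_0^2+v\cdot w\leq(2+\sqrt2)\,F_1\cdot K_0.
\]
Since $F_1\cdot K_0\leq F_1\cdot K_S=2g_2-2$, the result follows from \eqref{eq:six}.
\end{proof}

\subsection{Families of product-quotient surfaces and double cosets}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The last assertion is Corollary \ref{cor:one}. Now let $S$ and $S'$ have Property $(\star)$, and suppose that $\varphi$ does not lift. Then $\pi_1(S)\cong\pi_1(S')$ is finite, so $\chi\geq1$ and each surface satisfies (b) or (c). In particular both have $K^2\geq6\chi$. By Corollary \ref{cor:487} they cannot both satisfy (b), so we may assume that $S$ satisfies (c). This contradicts Proposition \ref{prop:six}, because $2+2\sqrt2<5$.
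\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cosets}]
By Theorem \ref{thm:lift}, two birational surfaces with Property $(\star)$ have isomorphic presentations, up to the order of the factors. This proves the last assertion. It also shows that their pairs of spherical systems differ only by braid moves, a simultaneous automorphism of $G$, and possibly an exchange. An exchange is impossible if the two topological types differ. We conclude by the theorem of \cite{Fal24} recalled in the Introduction, which gives the converse as well.
\end{proof}

Taking $S'=S$ in Theorem \ref{thm:lift}, we also get

\begin{corollary}
If $S$ has Property $(\star)$, then $\Bir(S)=\Aut(S)$ is the quotient by $G$ of the normalizer of $G$ in $\Aut(C_1\times C_2)$.
\end{corollary}

\begin{remark}\label{rem:dim}
Let $S$ be regular with $K_S^2\geq6\chi$, and let the coverings $C_1\to\mathbb P^1$ and $C_2\to\mathbb P^1$ have $r\geq s$ branch points. The family of $S$ has dimension $m=r+s-6$, and $\Theta_1\geq(r-4)/2\geq(m-2)/4$. By \eqref{eq:inv},
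\[
\Theta_1(2g_2-2)=Q^2/2\leq e(S)\leq6\chi.
\]
So for $m>2$ we have $g-1\leq12\chi/(m-2)$, and $K_S^2\geq\bigl(6+\frac{60}{m-2}\bigr)\chi$ implies (c).
\end{remark}

\section{Regular product-quotient surfaces with $\chi=4$ and $K^2\geq23$}\label{sec:chi4}

For $\chi=4$, condition (b) covers only $K^2\geq28$. To go further we use the full strength of Proposition \ref{prop:hodge}.

\begin{proof}[Proof of Theorem \ref{thm:chi4}]
Suppose that a map $S\dashrightarrow S'$ as in the statement does not lift. We may assume $k'\leq k$. By Corollary \ref{cor:one} we have $E\neq0$, so $\nu$ is the sum of two positive integers. From $B=96-3K_S^2$ and \eqref{eq:gamma} we get
\begin{equation}\label{eq:kappa}
\kappa=B-2l-\nu=32-K_S^2+4\gamma-\nu\leq13-\nu.
\end{equation}
By \eqref{eq:k} we have $k\leq\kappa-2N+2\nu$. Equality holds only if $a=a'=1$ at every singular point, and in that case $l=N$. Proposition \ref{prop:hodge} now gives
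\begin{equation}\label{eq:chain}
\begin{split}
(10+\nu)^2\leq(K_S^2-\kappa)^2&\leq k\,(3\kappa+2N-K_S^2)\\
&\leq(13+\nu-2N)(16-3\nu+2N),
\end{split}
\end{equation}
where all factors are non-negative. The last two factors have sum $29-2\nu$, so $2(10+\nu)\leq29-2\nu$. Hence $\nu=2$. Then $144\leq(15-2N)(10+2N)$, which forces $N\leq3$.
\begin{itemize}
\item If $N\leq2$, then $\gamma=0$ by \eqref{eq:few}, and $\kappa\leq7$ by \eqref{eq:kappa}. So $(K_S^2-\kappa)^2\geq256$, while the last term of \eqref{eq:chain} is at most $156$.
\item If $N=3$, then equality holds throughout \eqref{eq:chain}. Thus $K_S^2=23$, $\kappa=11$ and $k=9=\kappa-2N+2\nu$, so $l=N=3$. But $27=B=\kappa+2l+\nu$ gives $l=7$.
\end{itemize}
Both cases are impossible, so the map lifts. The disjointness of the families follows as in Theorem \ref{thm:cosets}.

Finally, suppose that $\chi=4$, $K_S^2\geq23$ and $\gamma\geq2$. By \eqref{eq:few} and \eqref{eq:gamma},
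\[
3\leq N\leq l=32-K_S^2-2\gamma\leq5.
\]
If $l=3$, the singularities are of type $\frac1{n_j}(1,1)$ with $\sum1/n_j=1$. Then $\sum n_j\leq11$ and $6\gamma=\sum n_j-7\leq4$, a contradiction. Hence $l\geq4$ and $K_S^2\leq24$.

Moreover, a string with all $b_j\leq4$ contributes less than $2l_x$ to $6\gamma$: at most $3/2$ if $l_x=1$, and less than $l_x+2$ otherwise. Since $6\gamma\geq12>2l$, some $b_j$ is at least $5$. By \cite[Subsec.~3.2]{Fal24}, the only basket in the first twelve tables with such a curve is $\{\frac15(1,1),\frac15(1,4)\}$, and it has $\gamma=0$.
\end{proof}

\section{Distinct double cosets giving the same surface}\label{sec:ex}

In this section we prove Theorem \ref{thm:sharp}.

\subsection{The surface}
Let $A=\mathbb Z_2\times\mathbb Z_p^2\times\mathbb Z_d^3$, a group of order $2n^2d$. Let $e_1,e_2,e_3$ be a basis of $\mathbb Z_d^3$ and put $e_4=-e_1-e_2-e_3$. In $\mathbb Z_p^2$ we take the pairwise independent vectors
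\[
h_1=(1,0),\qquad h_2=(0,1),\qquad h_3=(1,2),\qquad h_4=(-2,-3).
\]
The four elements $u_i=(1,h_i,e_i)$ have order $2n$, have sum zero, and generate $A$. For $i\neq j$, the kernel of the map $\mathbb Z_{2n}^2\to A$ given by $u_i,u_j$ is generated by $(n,n)$. In particular $A_{ij}:=\langle u_i,u_j\rangle$ has order $2n^2$.

Consider the plane $\mathbb P^2=\{z_1+z_2+z_3+z_4=0\}\subset\mathbb P^3$. Let $\Sigma\to\mathbb P^2$ be the normal $A$-covering branched on the four lines $z_i=0$, with local monodromies $u_i$. Over each of the six points $z_i=z_j=0$ there are $d$ points of $\Sigma$. By the description of the kernel they are nodes $\mathbb C^2/\pm1$, and $\Sigma$ is smooth elsewhere. Let $S$ be the minimal resolution of $\Sigma$.

The class $K_S$ is the pullback of $(1-\frac2n)$ times a line, so $S$ is minimal and of general type. The complement of the four lines has Euler number $1$, and each line minus its three special points has Euler number $-1$. Hence
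\[
K_S^2=2d(n-2)^2,\qquad e(S)=2n^2d-4nd+12d,
\]
and $6\chi-K_S^2=\frac12\bigl(e(S)-K_S^2\bigr)=2d(n+1)$.

\subsection{The three presentations}
Fix the partition $\{1,2\},\{3,4\}$ of the indices. The map $((z_1:z_2),(z_3:z_4))$ identifies the complement in $\mathbb P^2$ of the four lines and of $z_1+z_2=0$ with $(\mathbb P^1\setminus\{0,\infty,-1\})^2$. Let $C_{ij}\to\mathbb P^1$ be the $A_{ij}$-covering with local monodromies $u_i,u_j,-u_i-u_j$ at $0,\infty,-1$. Its signature is $[2n,2n,n]$, so its genus $g$ satisfies $g-1=n(n-2)$.

Over the open set above, the monodromy of $\Sigma$ is that of $C_{12}\times C_{34}$ followed by the sum map $A_{12}\times A_{34}\to A$. Therefore $S$ is birational over $\mathbb P^1\times\mathbb P^1$ to
\[
X=(C_{12}\times C_{34})/G,\qquad G=A_{12}\cap A_{34}=\mathbb Z_2\times\mathbb Z_p^2\times\langle e_1+e_2\rangle,
\]
where $u\in G$ acts as $(u,-u)$. The action is faithful on both factors.

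The map $S\dashrightarrow\mathbb P^1\times\mathbb P^1$ is a morphism. Indeed, at a node over $z_1=z_2=0$ we have $z_1/z_2=(x/y)^{2n}$ for suitable coordinates $x,y$ on $\mathbb C^2$, and $x/y$ defines a morphism to $\mathbb P^1$ on the resolution of $\mathbb C^2/\pm1$. The same holds for $z_3/z_4$. Since $X$ is finite over $\mathbb P^1\times\mathbb P^1$, we get a birational morphism $S\to X$. It is the minimal resolution, because $S$ has no $(-1)$-curves.

The curves $C_{12}/G$ and $C_{34}/G$ are cyclic coverings of $\mathbb P^1$ of degree $d$, unramified outside $0$ and $\infty$, so they are rational. The spherical systems of the two $G$-coverings are
\begin{equation}\label{eq:systems}
\begin{gathered}
{[du_1,\ du_2,\ -u_1-u_2,\ \dots,\ -u_1-u_2]},\\
{[-du_3,\ -du_4,\ u_3+u_4,\ \dots,\ u_3+u_4]},
\end{gathered}
\end{equation}
where the last entry is repeated $d$ times. Each of them is the image of
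\[
V=[(1,d,0,0),\ (1,0,d,0),\ (0,-1,-1,1),\ \dots,\ (0,-1,-1,1)]
\]
under an isomorphism $\mathbb Z_2\times\mathbb Z_p^2\times\mathbb Z_d\to G$. So $S$ lies in a family attached to $(V,V)$, of dimension $2(d+2)-6=2d-2$. The other two partitions of the indices give, in the same way, two more families attached to $(V,V)$ that contain $S$.

\subsection{The double cosets are distinct}
Each system in \eqref{eq:systems} has exactly two entries of even order. Their components in $\mathbb Z_p^2$ define the two pairs of points $\{[h_1],[h_2]\}$ and $\{[h_3],[h_4]\}$ of $\mathbb P^1(\mathbb F_p)$. As $G$ is abelian, braids only permute the entries of a system. Hence the cross-ratio of the two pairs, taken up to inversion, is invariant under braids, under $\Aut(G)$ and under the exchange of the factors. For the three partitions it is
\[
\{4/3,\ 3/4\},\qquad\{-3,\ -1/3\},\qquad\{4,\ 1/4\}.
\]
These sets are disjoint modulo every prime $p\geq17$. So the three double cosets are distinct, also up to inversion.

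For fixed $p$ and $d\to\infty$ we have $K_S^2/\chi\to6$ and $g/\chi\to0$. Thus, for any $\varepsilon>0$ and any constant $c$, these surfaces eventually satisfy $K_S^2\geq(6-\varepsilon)\chi+c(g-1)$. Moreover
\[
\frac{6\chi-K_S^2}{g-1}=\frac{2(n+1)}{p(n-2)}<\frac3p,
\]
so for any $c<0$ they satisfy $K_S^2\geq6\chi+c(g-1)$ when $p$ is large. This completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
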